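\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dens}{\delta_{q;a_1,\dots,a_r}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\baselineskip=17pt

\title[Races with many contestants: a short proof]{A short proof of Lamzouri's theorem on prime number races with many contestants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Assuming GRH and the linear independence hypothesis, Lamzouri proved that for $r\leq\sqrt{\log q}$ each ordering in an $r$-way prime number race modulo $q$ has logarithmic density $(1+O(r^2/\log q))/r!$. We give a short proof, starting from the random model of Rubinstein and Sarnak and two textbook facts about $L$-functions. The covariance estimates and the Gaussian approximation are proved in full, by orthogonality of characters and by Taylor's formula in one variable. A brief additional argument improves the relative error $r(\log r)^4/\log q$ of Harper and Lamzouri to $r(\log r)^2/\log q$.
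\end{abstract}

\subjclass[2010]{Primary 11N13; Secondary 11M26, 60F05}

\keywords{Prime number races, zeros of Dirichlet $L$-functions, Lindeberg's method.}

\maketitle

\section{Introduction}

Let $\pi(x;q,a)$ count the primes $p\leq x$ in the class $a$ modulo $q$. For $2\leq r\leq\phi(q)$, write $\mathcal{A}_r(q)$ for the set of $r$-tuples of distinct reduced classes modulo $q$. The Shanks--R\'enyi problem (see \cite{KT}) asks whether, for each $(a_1,\dots,a_r)\in\mathcal{A}_r(q)$, there are arbitrarily large $x$ with
\begin{equation}\label{race}
\pi(x;q,a_1)>\pi(x;q,a_2)>\dots>\pi(x;q,a_r).
\end{equation}
Rubinstein and Sarnak \cite{RS} gave a positive answer under two hypotheses, which are in force throughout this paper.
\begin{itemize}
\item GRH: the nontrivial zeros of every Dirichlet $L$-function lie on the line $\re s=1/2$.
\item LI: the nonnegative ordinates of these zeros, taken over all primitive characters and with multiplicity, are linearly independent over $\mathbb{Q}$.
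\end{itemize}
They showed that the set of $x\geq2$ satisfying \eqref{race} has a positive logarithmic density $\dens$, which tends to $1/r!$ when $r$ is fixed and $q\to\infty$.

Feuerverger and Martin \cite{FeM} asked what happens when $r$ grows with $q$. The first answer is the main theorem of Lamzouri \cite[Theorem 1.1]{La1}: for large $q$, uniformly on $\mathcal{A}_r(q)$,
\begin{equation}\label{lamzouri}
\dens=\frac1{r!}\left(1+O\left(\frac{r^2}{\log q}\right)\right)\qquad\text{if }2\leq r\leq\sqrt{\log q}.
\end{equation}
Harper and Lamzouri \cite{HL} later obtained the relative error $O(r(\log r)^4/\log q)$ for $r\leq\log q/(\log\log q)^4$. In the other direction, Ford, Harper and Lamzouri \cite{FHL} found strongly biased races as soon as $r/\log q\to\infty$.

Our purpose is to give a simple proof of \eqref{lamzouri}, in the following form.

\begin{thm}\label{main}
Assume GRH and LI. If $q$ is large, $2\leq r\leq\log q/\log\log q$ and $(a_1,\dots,a_r)\in\mathcal{A}_r(q)$, then
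$$\dens=\frac1{r!}\exp\left(O\left(\frac{r^2}{\log q}\right)\right),$$
with an absolute implied constant.
\end{thm}

For $r\leq\sqrt{\log q}$ this is \eqref{lamzouri}. By Stirling's formula it also contains \cite[Theorem 1.2]{La1}. The remaining theorem of that paper follows at once.

\begin{thm}\label{large}
Assume GRH and LI, and let $\epsilon>0$. If $q$ is large and $(1-\epsilon/2)\log q/\log\log q\leq r\leq\phi(q)$, then $\dens\ll_\epsilon q^{-1+\epsilon}$ uniformly on $\mathcal{A}_r(q)$.
\end{thm}

As in \cite{La1} and \cite{HL}, we estimate a covariance matrix, pass to a Gaussian vector, and compare that vector with a symmetric one. The simplification lies in how these steps are done.

\emph{Covariances.} Both papers import their covariance bounds from \cite{La2}, where an explicit formula for each covariance is derived, building on Fiorilli and Martin \cite{FiM}. We need no such formula. It is enough that $(L'/L)(1,\chi)$ is bounded on average over $\chi$.

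\emph{Gaussian approximation.} The proof in \cite{La1} inverts an $r$-dimensional Fourier transform, which requires a tail bound and estimates for products of Bessel functions in three ranges. The proof in \cite{HL} relies on a multivariate form of Stein's method. We multiply the terms of the random model, one at a time, by random radii that make them Gaussian. This is an instance of Lindeberg's method \cite{Li}, with the familiar fourth order error for symmetric summands (compare \cite{MOO}). The closest earlier argument is in \cite[Section 3]{FHL}, where Lindeberg's method is applied to races, using products of smoothed steps as in \cite{HL}. The relative error sought there calls for special test functions and truncations. For us an arbitrary smooth step and an absolute error suffice.

\emph{The Gaussian probability.} We work with eigenvalues, so the expansions of determinants and cofactors in \cite{La1,HL} disappear. We also allow a small translation of the Gaussian, which disposes of the smoothing and of Chebyshev's bias together.

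The arithmetic of the covariances enters only through a bound for the eigenvalues. Sharpening that bound gives the following improvement on \cite[Theorem 1.2]{HL}, which appears to be new. It is not needed for Theorems \ref{main} and \ref{large}.

\begin{thm}\label{refined}
Under the hypotheses of Theorem \ref{main},
$$\dens=\frac1{r!}\exp\left(O\left(\frac{r(\log r)^2}{\log q}\right)\right).$$
In particular, $\dens\sim1/r!$ whenever $r=o(\log q/(\log\log q)^2)$.
\end{thm}

Section 2 recalls the random model and estimates its covariance matrix. Section 3 contains the Gaussian approximation, and the theorems are deduced in Section 4. Beyond elementary facts, we quote only \eqref{model}, \eqref{hadamard} and \eqref{pnt} below. Implied constants are absolute unless a subscript says otherwise, and $q$ is always large.

\section{The measure $\mu_{q;a_1,\dots,a_r}$ and its covariance matrix}

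For each nonprincipal character $\chi$ modulo $q$, let $\gamma_\chi$ run over the ordinates of the nontrivial zeros of $L(s,\chi)$. Take independent random variables $U(\gamma_\chi)$, uniform on the unit circle, and define $X=(X_1,\dots,X_r)$ by
$$X_j=-C_q(a_j)+\sum_{\chi\neq\chi_0}\sum_{\gamma_\chi>0}\frac{2\re\big(\chi(a_j)U(\gamma_\chi)\big)}{\sqrt{\frac14+\gamma_\chi^2}}.$$
Here $C_q(a)+1$ is the number of square roots of $a$ modulo $q$, so that $|C_q(a)|\leq q^{o(1)}$, and the series converges in $L^2$. Rubinstein and Sarnak \cite{RS} proved that the law $\mu_{q;a_1,\dots,a_r}$ of $X$ is the limiting distribution of the normalized race, and that
\begin{equation}\label{model}
\dens=\pr(X\in K),\qquad K:=\{x\in\R^r:x_1>x_2>\dots>x_r\}.
\end{equation}

Write $\av{f}=\phi(q)^{-1}\sum_{\chi\bmod q}f(\chi)$ for the average over all characters, and put
$$b(\chi)=\sum_{\gamma_\chi}\frac1{\frac14+\gamma_\chi^2}\quad(\chi\neq\chi_0),\qquad b(\chi_0)=0,$$
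where the sum includes ordinates of both signs. The negative ordinates of $\chi$ are the opposites of the positive ordinates of $\overline\chi$, and no ordinate vanishes, by LI. Hence
\begin{equation}\label{cov}
\operatorname{Cov}(X_j,X_k)=\sum_{\chi\neq\chi_0}\sum_{\gamma_\chi>0}\frac{2\re\chi(a_j/a_k)}{\frac14+\gamma_\chi^2}=\phi(q)\av{\chi(a_j/a_k)b(\chi)}.
\end{equation}
Let $V=\phi(q)\av{b}$ be the common variance of the $X_j$, and let $\CC$ be the covariance matrix of $X/\sqrt V$.

Denote by $\chi^*$ the primitive character inducing $\chi$, and by $q_\chi$ its conductor. If $d\mid q$, the characters with $d\mid q/q_\chi$ are those induced by characters modulo $q/d$. For $(a,q)=1$, orthogonality therefore gives
\begin{equation}\label{orth}
\av{\chi(a)\one_{d\mid q/q_\chi}}=\frac{\phi(q/d)}{\phi(q)}\,\one_{a\equiv1\bmod q/d}\leq\frac1{\phi(d)}.
\end{equation}

\begin{lem}\label{mean}
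The function $E(\chi)=b(\chi)-\log q_\chi$ satisfies $\av{|E|}\ll1$.
\end{lem}

\begin{proof}
We have $E(\chi_0)=0$. For $\chi\neq\chi_0$ we use two classical consequences of GRH:
\begin{gather}
b(\chi)=\log q_\chi+2\re\frac{L'}{L}(1,\chi^*)+O(1),\label{hadamard}\\
\sum_{n\leq x}\Lambda(n)\chi^*(n)\ll\sqrt x\log^2(qx)\qquad(x\geq2).\label{pnt}
\end{gather}
The first is the partial fraction expansion of $L'/L$ at $s=1$ \cite[Chapter 12, (17) and (18)]{Da}, and the second is in \cite[Theorem 13.7]{MV}. By partial summation they give
\begin{equation}\label{E}
E(\chi)=-2\re\sum_{n\leq q}\frac{\Lambda(n)\chi^*(n)}{n}+O(1).
\end{equation}
The characters $\chi$ and $\chi^*$ agree on the powers of a prime $p$ unless $p\mid q/q_\chi$. So for every $\chi$,
$$|E(\chi)|\ll1+\bigg|\sum_{n\leq q}\frac{\Lambda(n)\chi(n)}n\bigg|+\sum_{p\mid q/q_\chi}\frac{\log p}{p-1}.$$
By orthogonality, the first sum has mean square at most $\sum_n\Lambda(n)^2/n^2\ll1$. By \eqref{orth}, the second has mean at most $\sum_p(\log p)/(p-1)^2\ll1$.
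\end{proof}

We can now recover the covariance bounds of \cite{La2}. The average of $\chi(a)\log q_\chi$ that occurs below is evaluated exactly in \cite[Proposition 3.3]{FiM}.

\begin{lem}\label{eigen}
We have $V\sim\phi(q)\log q$, and every eigenvalue of $\CC$ is $1+O(r/\log q)$.
\end{lem}

\begin{proof}
Since $\log q_\chi=\log q-\sum_{d\mid q/q_\chi}\Lambda(d)$, Lemma \ref{mean} and \eqref{orth} give
$$\av{\chi(a)b(\chi)}=\one_{a\equiv1\bmod q}\log q+O\Bigg(1+\sum_{\substack{d\mid q\\ a\equiv1\bmod q/d}}\frac{\Lambda(d)}{\phi(d)}\Bigg).$$
The last sum is $o(\log q)$, because $\sum_{d\mid q}\Lambda(d)=\log q$ and $\phi(d)\to\infty$ with $d$. Taking $a=1$ proves the first claim.

If $a\not\equiv1\bmod q$, then no two coprime values $d,d'$ occur in the sum, since $q/d$ and $q/d'$ would have least common multiple $q$. Thus only the powers of a single prime $p$ contribute, and the sum is $O((\log p)/p)=O(1)$. By \eqref{cov}, the off-diagonal entries of $\CC$ are $O(1/\log q)$. The diagonal entries are $1$, so every unit vector $t\in\R^r$ satisfies
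\[
|t^T\CC t-1|\ll\frac{(|t_1|+\dots+|t_r|)^2}{\log q}\leq\frac r{\log q}.\qedhere
\]
\end{proof}

\section{The Gaussian approximation to $\mu_{q;a_1,\dots,a_r}$}

Number the pairs $(\chi,\gamma_\chi)$ with $\gamma_\chi>0$ as $(\chi_n,\gamma_n)$, $n\geq1$, and write $U_n=U(\gamma_n)$. Then $X/\sqrt V=m+Y$, where $m=-(C_q(a_j))_{j\leq r}/\sqrt V$ and
$$Y=\sum_n\xi_n,\qquad\xi_n=w_n\big(\re(\chi_n(a_j)U_n)\big)_{j\leq r},\qquad w_n=\frac2{\sqrt{V(\frac14+\gamma_n^2)}}.$$
Since $w_n^2\leq16/V$ and $\sum_nw_n^2=2$, we have
\begin{equation}\label{fourth}
\sum_nw_n^4\leq32/V.
\end{equation}

Let $R_n\geq0$ be independent of each other and of all the $U_k$, with $R_n^2$ exponentially distributed. We normalize so that $\ex R_n^2=1$, and then $\ex R_n^4=2$. The product $R_nU_n$ is a standard complex Gaussian written in polar coordinates. Consequently
$$G=\sum_nR_n\xi_n$$
is a centered Gaussian vector, with the same covariance matrix $\CC$ as $Y$.

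\begin{pro}\label{replace}
Let $\eta>0$ and $u=\eta\cdot(r,r-1,\dots,1)$. Then
$$\pr(G+m-u\in K)-\Delta\leq\dens\leq\pr(G+m+u\in K)+\Delta,$$
where $\Delta\ll r^4/(\eta^4V)$.
\end{pro}

\begin{proof}
Fix a smooth function $h:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and set $F(x)=\prod_{j<r}h((x_j-x_{j+1})/\eta)$. Then
\begin{equation}\label{sandwich}
\one_K(x-u)\leq F(x)\leq\one_K(x)\leq F(x+u)\leq\one_K(x+u).
\end{equation}
By \eqref{model} and the two inner inequalities, $\dens$ lies between $\ex F(Y+m)$ and $\ex F(Y+m+u)$. In view of the two outer inequalities, it suffices to show that
\begin{equation}\label{swap}
\ex F(G+y)-\ex F(Y+y)\ll\frac{r^4}{\eta^4V}\qquad(y\in\R^r).
\end{equation}

Consider the functions of one real variable
$$f_n(s)=\ex F\Big(y+\sum_{k<n}R_k\xi_k+s\xi_n+\sum_{k>n}\xi_k\Big).$$
Each $f_n$ is even, because $\xi_n$ is symmetric and independent of the other terms. The coordinates of $\xi_n$ are at most $w_n$ in absolute value, so the product rule gives $f_n^{(4)}\ll(rw_n/\eta)^4$. By Taylor's formula,
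$$f_n(s)=f_n(0)+\tfrac12f_n''(0)s^2+O\big((rw_n/\eta)^4s^4\big).$$
As $\ex R_n^2=1$ and $\ex R_n^4=2$, it follows that
$$f_{n+1}(1)-f_n(1)=\ex f_n(R_n)-f_n(1)\ll(rw_n/\eta)^4.$$
Now $f_1(1)=\ex F(Y+y)$. Also $f_n(1)\to\ex F(G+y)$, since $F$ is Lipschitz and the series for $Y$ and $G$ converge in $L^2$. Summing over $n$ and using \eqref{fourth}, we obtain \eqref{swap}.
\end{proof}

\section{The size of $\dens$: Proof of Theorems \ref{main}, \ref{large} and \ref{refined}}

It remains to evaluate the Gaussian probabilities in Proposition \ref{replace}. Following \cite[Section 4]{La1}, we trap the density between two radial functions. We write $\|\cdot\|$ for the Euclidean norm.

\begin{lem}\label{gauss}
Let $\beta>0$ be smaller than a suitable absolute constant. If the eigenvalues of $\CC$ lie in $[1-\beta,1+\beta]$ and $\|y\|\leq\beta$, then
$$\pr(G+y\in K)=\frac{e^{O(\beta r)}}{r!}.$$
\end{lem}

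\begin{proof}
We have $\det\CC=e^{O(\beta r)}$. Since $2|x\cdot y|\leq\beta(\|x\|^2+1)$, we also have
$$(x-y)^T\CC^{-1}(x-y)=(1+O(\beta))\|x-y\|^2=(1+O(\beta))\|x\|^2+O(\beta).$$
So for some absolute constant $c$, the density of $G+y$ lies between the two functions
$$e^{\mp c\beta r}(2\pi)^{-r/2}\exp\left(-\tfrac12(1\pm c\beta)\|x\|^2\right).$$
Their integrals over $\R^r$ are $e^{\mp c\beta r}(1\pm c\beta)^{-r/2}=e^{O(\beta r)}$. Both are symmetric in $x_1,\dots,x_r$, so $K$ carries exactly the fraction $1/r!$ of each integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the eigenvalues of $\CC$ lie in $[1-\beta,1+\beta]$, where $1/\log q\leq\beta=o(1)$. We show that
\begin{equation}\label{general}
\dens=\frac{e^{O(\beta r)}}{r!}.
\end{equation}
This proves the theorem, since Lemma \ref{eigen} allows $\beta\asymp r/\log q$.

Apply Proposition \ref{replace} with $\eta=(\log q)^{-3}$. As $r\leq\log q$ and $V\sim\phi(q)\log q\gg q$, we have $\Delta\ll(\log q)^{16}/q$ and
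$$\|m\pm u\|\leq q^{-1/2+o(1)}+r^{3/2}\eta\leq1/\log q\leq\beta.$$
Lemma \ref{gauss} then gives
$$r!\,\dens=e^{O(\beta r)}+O\left(\frac{r!(\log q)^{16}}q\right).$$
The first term on the right is at least $e^{-r}$. For $r\leq\log q/\log\log q$ we have
$$e^rr!\leq(er)^r\leq q\exp\left(-\frac{\log q}{\log\log q}(\log\log\log q-1)\right)\leq\frac q{(\log q)^{17}}.$$
So the second term is $O(1/\log q)$ times the first, and \eqref{general} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
We may assume $\epsilon<1$. As in \cite{La1}, keep only the first $s=\lfloor(1-\epsilon/2)\log q/\log\log q\rfloor$ contestants. This enlarges the set defined by \eqref{race}, so Theorem \ref{main} gives
\[
\dens\leq\delta_{q;a_1,\dots,a_s}=\frac{q^{o(1)}}{s!}=q^{-1+\epsilon/2+o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{refined}]
For a unit vector $t\in\R^r$, put $W(\chi)=|\sum_jt_j\chi(a_j)|^2$. Then $0\leq W\leq r$ and $\av W=1$, and \eqref{cov} gives $t^T\CC t=\av{Wb}/\av b$. Since $\av b\sim\log q$, it is enough by \eqref{general} to prove that
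\begin{equation}\label{goal}
\av{(W-1)b}\ll(\log r)^2.
\end{equation}
Let $z=r^4$, and write $q/q_\chi=M_\chi N_\chi$, where the prime factors of $M_\chi$ are at most $z$ and those of $N_\chi$ exceed $z$. Thus
$$b(\chi)=\log q+E(\chi)-\log N_\chi-\log M_\chi.$$
The constant $\log q$ contributes nothing to \eqref{goal}. We take the other three terms in turn.

In \eqref{E}, the powers of primes $p\leq z$ contribute $O(\log z)$ for every $\chi$. By the proof of Lemma \ref{mean}, the rest of the sum has mean absolute value at most
$$\bigg(\sum_{n>z}\frac{\Lambda(n)^2}{n^2}\bigg)^{1/2}+\sum_{p>z}\frac{\log p}{(p-1)^2}\ll\frac1r.$$
Hence $\av{(W+1)|E|}\ll\log r$.

For $a\not\equiv1\bmod q$, the proof of Lemma \ref{eigen} shows that at most one prime $p>z$ contributes to $\av{\chi(a)\log N_\chi}$, so this average is $O((\log z)/z)$. Since $W-1=\sum_{j\neq k}t_jt_k\chi(a_j/a_k)$, we get $\av{(W-1)\log N_\chi}\ll r(\log z)/z\ll1$.

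Finally, let $\sigma=1/\log z<1/2$. By \eqref{orth}, the proportion of characters with $M_\chi=d$ is at most $1/\phi(d)$. As $p^\sigma\leq e$ for $p\leq z$, this gives
$$\av{M_\chi^\sigma}\leq\prod_{p\leq z}\sum_{k\geq0}\frac{p^{k\sigma}}{\phi(p^k)}=\prod_{p\leq z}\left(1+O\left(\frac1p\right)\right)\leq r^{O(1)}.$$
Jensen's inequality for the probability weights $W(\chi)/\phi(q)$ now yields
$$0\leq\av{W\log M_\chi}\leq\frac1\sigma\log\av{WM_\chi^\sigma}\leq\frac1\sigma\log\big(r\av{M_\chi^\sigma}\big)\ll(\log r)^2.$$
The same bound holds with $1$ in place of $W$, and \eqref{goal} follows.
\end{proof}

\end{document}
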